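# Equivalence Checking for a Variety of Modular Ortholattices in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proof checkers can approximate propositional equivalence by solving the word problem of a subtheory of Boolean algebra. The strongest tractable theory used so far is that of ortholattices, and adding the orthomodular law to it makes the problem undecidable. We show that tractability returns when still more laws are added. We give a finite list of Boolean laws, including the modular and orthomodular forms of distributivity, whose word problem is decidable in time $O(n^6)$ and is P-complete. These laws axiomatize the identities of subspace ortholattices of anisotropic symmetric bilinear spaces in characteristic 2. In that characteristic squaring is additive, so the search for a counterexample reduces to Gaussian elimination. We also prove that any consistent extension by a new negation-free law is coNP-hard.

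## 1 Introduction

A proof checker often has to recognize that two propositional formulas say the same thing. The general problem is coNP-complete. Guilloud and Kunčak [10] proposed to keep only some laws of Boolean algebra and to decide exactly what follows from them. Such a test is predictable: the equivalences it accepts are closed under transitivity, substitution and replacement of subformulas.

Their algorithm handles the laws L1–L8 of Table 1 in time $O(n\log^2 n)$. Adding absorption gives ortholattices, which can be handled in quadratic time [9]. The natural next step is a restricted distributive law, such as
$$x\wedge(\neg x\vee(x\wedge y))=x\wedge y. \tag{OM}$$
This is the orthomodular law, and a recent preprint of Higuchi [16] shows that it makes the word problem undecidable. This leaves the question: *is any consistent theory stronger than that of ortholattices tractable, and can it contain a form of distributivity?*

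We answer both parts positively, with the laws of Table 1.

| Name | Law |
|---|---|
| L1–L3 | $\vee$ is commutative, associative and idempotent |
| L4, L5 | $x\vee1=1$, $\quad x\vee0=x$ |
| L6, L7 | $\neg\neg x=x$, $\quad x\vee\neg x=1$ |
| L8, L9 | $\neg(x\vee y)=\neg x\wedge\neg y$, $\quad x\vee(x\wedge y)=x$ |
| Modular | $x\wedge(y\vee(x\wedge z))=(x\wedge y)\vee(x\wedge z)$ |
| Arguesian | $\bigwedge_{i=0}^2(x_i\vee y_i)\le(x_0\wedge(c\vee x_1))\vee(y_0\wedge(c\vee y_1))$ |
| Kite | $[O,A;X]\wedge[A,P;\neg X]\wedge[O,B;Y]\wedge[B,P;\neg Y]\wedge[O,P;Z]\wedge[A,B;\neg Z]\le[A,B;0]$ |

**Table 1.** The laws of *kite-free ortholattices*. The duals of L1–L9 are included, and $s\le t$ stands for $s\wedge t=s$. In the Arguesian law, $c=c_{01}\wedge(c_{02}\vee c_{12})$ with $c_{ij}=(x_i\vee x_j)\wedge(y_i\vee y_j)$. The kite law has the eight variables $H,O,A,B,P,X,Y,Z$ and uses the abbreviations
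$$\hat F=F\wedge\neg(F\wedge H),\qquad [F,G;E]=H\vee\bigl(\hat F\wedge(\hat G\vee(E\wedge H))\bigr).$$

Only the kite law is new. To read it, take $H$ as the hyperplane at infinity of an affine space. The law says that a quadrilateral $OAPB$ with right angles at $A$ and $B$, and with perpendicular diagonals, has $A=B$.

### 1.1 Problem Statement

**Definition 1 (Word Problem).** The word problem for a variety $\mathcal V$ asks whether two given terms $s,t$ over $\wedge,\vee,\neg,0,1$ are equal under every assignment in every member of $\mathcal V$. Unless stated otherwise, terms are given as trees, and $n$ is their total size.

We write $\mathcal K$ for the variety defined by Table 1. It contains all Boolean algebras (Lemma 1).

**Contribution.** Our main result is the following.

**Theorem 1.** *The word problem for $\mathcal K$ can be decided deterministically with $O(n^6)$ bit operations. It is P-complete.*

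**Corollary 1.** *There is a polynomial-time algorithm that accepts every identity of modular ortholattices, hence every identity of orthomodular lattices, and accepts only identities of Boolean algebra.*

We also show three limits to improving Theorem 1.

**Theorem 2.** *Let $\mathcal V$ be a nontrivial variety of ortholattices.*

- *(a) If $\mathcal V\subseteq\mathcal K$ and $\mathcal V$ satisfies an identity in $\wedge,\vee$ that fails in $\mathcal K$, then its word problem is coNP-hard.*
- *(b) If $\mathcal V$ satisfies (OM), then its word problem is coNP-hard for terms given as directed acyclic graphs.*
- *(c) Under the Strong Exponential Time Hypothesis, its word problem has no $O(n^{2-\varepsilon})$ algorithm for any $\varepsilon>0$.*

### 1.2 Related Work

The word problems for lattices and ortholattices were solved by Whitman [23] and Bruns [4]. Work following [10] gave a quadratic normalization procedure for ortholattices [9], a polynomial algorithm with ground axioms [11], and a verified implementation [12]. Ground axioms cannot be instantiated, so they do not add laws. We know of no earlier nontrivial proper subvariety of ortholattices with a polynomial-time word problem.

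Known results on modularity are mostly negative. The word problem for modular lattices is undecidable [7]. The identities of each simple modular ortholattice of finite height are coNP-hard [15, 13]. Those two papers also study the class of all finite-dimensional Hilbert spaces, which is decidable by real algebraic methods. Our variety is likewise generated by spaces of unbounded finite dimension. Each of them has a coNP-hard theory, but the intersection of these theories is in P.

Several of our ingredients have earlier sources.

- Describing a generic vector of a lattice term by linear equations goes back to Hutchinson and Czédli [18]. Their method treats negation-free identities of submodule lattices. Our new step is the treatment of orthocomplementation.
- Passing to intervals and simple members follows Herrmann and Roddy [14].
- Involutions with the property of Lemma 3 are called *direct* by Dolphin [6].
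- Our saturation procedure is a form of degree-two polynomial calculus [5]. Related vector relaxations over finite fields are used for constraint satisfaction in [2].
- Theorem 2(a) uses Huhn's weak distributive laws and their relation to frames [17], together with a list-assignment argument as in [3].

### 1.3 Overview of the Algorithm

An identity can be rewritten as $\tau=0$. We look for a counterexample in which variables denote subspaces and $\neg$ is the orthogonal complement. A vector in the value of $\tau$ is witnessed by one auxiliary vector for each disjunction. Vectors that reach complementary literals must be orthogonal, and this is a *linear* condition on their inner products.

The remaining condition is that no nonzero vector is orthogonal to itself. In characteristic 2, the self-orthogonal vectors form a subspace. We compute the vectors that are forced to be self-orthogonal, set them to zero, and repeat. When nothing changes, an inner product with indeterminate entries satisfies all the conditions. The identity holds exactly when the initial vector has been set to zero.

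## 2 Preliminaries

### 2.1 Ortholattices and Modularity

An **ortholattice** is a model of L1–L9 and their duals. Every nontrivial ortholattice contains the two-element Boolean algebra $\mathbf 2$. The modular law implies (OM), and (OM) is equivalent to
$$a\le b\ \Longrightarrow\ b=a\vee(b\wedge\neg a).$$
Hence, under (OM), $s=t$ holds if and only if $(s\vee t)\wedge\neg(s\wedge t)=0$. We can therefore restrict attention to identities $\tau=0$ with $\tau$ in **negation normal form**: a binary tree of meets and joins whose leaves are labelled by literals or constants. This translation has linear size. Given an assignment, $\mathrm{val}(\nu)$ denotes the value of the subterm at node $\nu$.

Elements $a,b$ are **orthogonal** if $a\le\neg b$. The **height** of a lattice is the supremum of the lengths of its chains. An algebra is **simple** if it has exactly two congruences. We write $\mathrm{Sub}(U)$ for the subspace lattice of an $\mathbb F_2$-vector space $U$. It is modular and Arguesian, and it is simple when $0<\dim U<\infty$.

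**Fact 1** ([14, §2.2]). *Let $L$ be an orthomodular lattice. Every lattice congruence of $L$ respects $\neg$. Every interval $[0,u]$, with complement $x\mapsto u\wedge\neg x$, satisfies all identities of $L$.*

### 2.2 Regular Rings with Involution

A ring $R$ with unit is **regular** if for each $r$ there is an $s$ with $rsr=r$. Each principal one-sided ideal is then generated by an idempotent, and the principal right ideals form a lattice under sum and intersection. An **involution** is an additive map with $r^{**}=r$ and $(rs)^*=s^*r^*$.

We use the coordinatization theorem of Jónsson [19, Cor. 8.5] and von Neumann [20, Part II, Thms. 4.3–4.5]. The following form is collected in [14, §§2.3–2.4].

**Fact 2.** *A simple Arguesian modular ortholattice of height at least 3 is isomorphic to the lattice of principal right ideals of a simple regular ring with involution, where*
$$\neg I=\{v: w^*v=0\text{ for all }w\in I\}.$$

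## 3 Linear Models

**Definition 2.** A **linear model** is an ortholattice $L$ together with $\mathbb F_2$-vector spaces $U,T$ and a symmetric bilinear map $\beta:U\times U\to T$ such that:

1. $L$ is a sublattice of $\mathrm{Sub}(U)$, with bounds $\{0\}$ and $U$;
2. $\beta(v,w)=0$ whenever $X\in L$, $v\in X$ and $w\in\neg X$;
3. $\beta$ is **anisotropic**, that is, $\beta(v,v)=0$ implies $v=0$.

**Example 1.** Let $\mathbb F$ be a field of characteristic 2, and let $V$ be a finite-dimensional $\mathbb F$-space with an anisotropic symmetric bilinear form. Every $\mathbb F$-subspace $X$ satisfies $V=X\oplus X^\perp$. So these subspaces, with $\neg X=X^\perp$, form a linear model $L(V)$.

In dimension one, $L(V)=\mathbf 2$. Over the rational function field $\mathbb F_2(\alpha)$, the form $v_1w_1+\alpha v_2w_2$ is anisotropic, because $\alpha$ is not a square. It gives a non-distributive model of height 2 with infinitely many atoms.

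We now show that Table 1 axiomatizes the identities of linear models.

### 3.1 Soundness of the Laws

**Lemma 1.** *Every linear model belongs to $\mathcal K$. In particular, the laws of Table 1 hold in Boolean algebras.*

*Proof.* Only the kite law needs an argument. Let $v$ lie in its left-hand side. For $F\in\{O,A,B,P\}$ we have $\hat F\cap H=0$. So the coset $v+H$ contains at most one vector of $\hat F$, which we call $v_F$ if it exists.

If $v\in[F,G;E]$, then $v_F$ and $v_G$ exist and $v_F+v_G\in E$. Thus all four vectors exist. Put $a=v_O+v_A$, $b=v_O+v_B$ and $p=v_O+v_P$. The six brackets give
$$\beta(a,a+p)=\beta(b,b+p)=\beta(p,a+b)=0.$$
The sum of these three expressions is $\beta(a,a)+\beta(b,b)=\beta(a+b,a+b)$. Hence $a=b$, so $v_A=v_B\in\hat A\cap\hat B$ and $v\in[A,B;0]$. ∎

### 3.2 Completeness of the Laws

**Lemma 2.** *If $\tau=0$ fails in $\mathcal K$, it fails in a simple member of $\mathcal K$.*

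*Proof.* Fix an assignment in $L\in\mathcal K$ under which $\tau$ is nonzero. Going down from the root, we attach an element $c_\nu\le\mathrm{val}(\nu)$ to every node. The root receives its own value. A meet passes its element to both children.

Consider a join with element $c$, whose children have values $a$ and $b$. Put $b_0=b\wedge\neg(a\wedge b)$, so that $a\wedge b_0=0$ and $c\le a\vee b_0$. The children receive
$$c_1=a\wedge(c\vee b_0),\qquad c_2=b_0\wedge(c\vee a).$$
By modularity, the join of any two of $c,c_1,c_2$ is $(c\vee a)\wedge(c\vee b_0)$. So each of the three lies below the join of the other two. Also $c_1\wedge c_2=0$.

Let $u$ be the join of all the $c_\nu$. Then $[0,u]\in\mathcal K$ by Fact 1. In this interval, assign to each variable $x$ the join of the $c_\nu$ over the leaves labelled $x$. This element lies below the old value of $x$. Hence $c_\nu$ lies below the new value of $\nu$ for every leaf, including those labelled $\neg x$. By induction, the same holds at every node.

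By Zorn's lemma, $[0,u]$ has a congruence $\equiv$ that is maximal subject to $0\not\equiv u$. The quotient is simple. If $c\equiv0$ at a join, then
$$c_1=c_1\wedge(c\vee c_2)\equiv c_1\wedge c_2=0,$$
and likewise $c_2\equiv0$. So $c_{\mathrm{root}}\equiv0$ would imply $u\equiv0$. Therefore $\tau$ is nonzero in the quotient. ∎

**Lemma 3.** *Let $L$ and its ring $R$ be as in Fact 2, and suppose that $L$ satisfies the kite law. For all $w,\lambda\in R$, if $w^*w=\lambda+\lambda^*$ then $w=0$.*

*Proof.* Suppose that $w\ne0$. We construct a kite in three steps.

*Step 1: three orthogonal directions.* There are pairwise orthogonal nonzero $I_1,I_2,I_3\in L$ with $I_1\subseteq wR$. Indeed, a nonzero element that is not an atom splits into two orthogonal nonzero parts. If $wR$ contains no atom, we split it twice. Otherwise we take an atom $I_1\subseteq wR$ and split $\neg I_1$, which is possible because the height is at least 3.

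We use the following observation: for $v\ne0$ and a nonzero right ideal $I$, there are $v'\in vR$ and $r\in I$ with $Rv'=Rrv'\ne0$. To see it, note that $RvR=R$ by simplicity, so $rv\neq0$ for some $r\in I$. Choose $s$ with $(rv)s(rv)=rv$ and put $v'=vsrv$. Then $rv'=rv\neq0$ and $v'=vs(rv')$, as required.

Apply the observation to $w$ and $I_2$, and then to the resulting element and $I_3$. An equality $Rv'=Rrv'$ is preserved when $v'$ is multiplied on the right. We thus obtain $w_1=ws_1\in I_1$, $u\in I_2$ and $q\in I_3$ with
$$Rw_1=Ru=Rq=Re\ne0$$
for some idempotent $e$, provided that we start from a nonzero element of $I_1\subseteq wR$ in place of $w$, as we do. Since $w_1=ws_1e$, we have
$$w_1^*w_1=\mu+\mu^*,\qquad\text{where }\mu=(s_1e)^*\lambda(s_1e)\in e^*Re.$$

*Step 2: the vertices.* Let $v\in\{w_1,u\}$. From $R=vR+\neg(vR)$ we get $v^*vR=v^*R=e^*R$. So every element of $e^*Re$ has the form $v^*c$ with $c\in vRe$.

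Choose $c\in w_1Re$ with $w_1^*c=-\mu$, and put $a=u+c$ and $b=a+w_1$. Then $w_1^*a=-\mu$, so
$$b^*b=a^*a-\mu-\mu^*+w_1^*w_1=a^*a.$$
Next choose $p\in uRe$ with $u^*p=a^*a$. Since $I_1$ and $I_2$ are orthogonal, $a^*p=b^*p=u^*p$. Consequently
$$a^*(a-p)=b^*(b-p)=p^*(a-b)=0. \tag{1}$$

*Step 3: the failing assignment.* Put $H=I_1+I_2$ and
$$O=qR,\quad A=(q+a)R,\quad B=(q+b)R,\quad P=(q+p)R,$$
$$X=aR,\quad Y=bR,\quad Z=pR.$$
Each $f\in\{0,a,b,p\}$ lies in $H\cap Rq$, and $qR\cap H=0$. If $(q+f)r\in H$, then $qr=0$ and hence $fr=0$. So each $F\in\{O,A,B,P\}$ meets $H$ trivially, and $\hat F=F$.

For two of these ideals $F=(q+f)R$ and $G=(q+g)R$, we have $q\in[F,G;E]$ whenever $f-g\in E$. By (1), $q$ lies in the left-hand side of the kite law.

Suppose that $(q+a)r=(q+b)r'$. Comparing components in $qR\oplus H$ gives $qr=qr'$ and $ar=br'$. Since $b\in Rq$, also $br'=br$. Hence $w_1r=0$, and $(q+a)r=0$ because $q+a\in Rw_1$. Thus $A\cap B=0$. The right-hand side of the kite law is then $H$, which does not contain $q$. This is a contradiction. ∎

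**Proposition 1.** *An identity holds in $\mathcal K$ if and only if it holds in all linear models.*

*Proof.* One direction is Lemma 1. For the other, suppose that $\tau=0$ fails in $\mathcal K$. By Lemma 2, it fails in a simple $L\in\mathcal K$.

If $L$ has height at most 2, the assignment generates a subalgebra consisting of $0$, $1$ and finitely many pairs of complementary atoms. This subalgebra embeds in the model of height 2 from Example 1.

Otherwise, take $R$ from Fact 2. Lemma 3 with $w=\lambda=1+1$ shows that $1+1=0$ in $R$. Put $U=R$, and let $T$ be the quotient of the additive group of $R$ by $\{\lambda+\lambda^*:\lambda\in R\}$. Define $\beta(v,w)$ as the class of $v^*w$. This map is symmetric because $w^*v=(v^*w)^*$, and it is anisotropic by Lemma 3. So $L$ is itself a linear model. ∎

## 4 Word Problem on Kite-Free Ortholattices

Let $\tau$ be in negation normal form, with its joins numbered $1,\dots,m$. In the polynomial ring $\mathbb F_2[\xi_0,\dots,\xi_m]$, let $W$ and $S$ be the spaces of homogeneous polynomials of degree 1 and 2. These are formal polynomials, so $\xi_i^2\ne\xi_i$. The map $\ell\mapsto\ell^2$ from $W$ to $S$ is linear and injective.

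We label each node $\nu$ with a form $\ell_\nu\in W$:

- the root has label $\xi_0$;
- both children of a meet inherit its label;
- if the $j$-th join has label $\ell$, its children have labels $\xi_j$ and $\ell+\xi_j$.

**Lemma 4.** *Give each leaf of $\tau$ a value in $\mathrm{Sub}(U)$. A vector $v$ lies in the resulting value of $\tau$ if and only if there is a linear map $f:W\to U$ with $f(\xi_0)=v$ and $f(\ell_\nu)\in\mathrm{val}(\nu)$ for every leaf $\nu$.*

*Proof.* Given $f$, the property $f(\ell_\nu)\in\mathrm{val}(\nu)$ passes from children to parents. Given $v$, we define $f$ from the root down while maintaining this property. At the $j$-th join, we write the current vector as a sum of vectors from the values of the two children, and let $f(\xi_j)$ be the first summand. ∎

**Definition 3.** The set $Q(\tau)\subseteq S$ consists of:

- the products $\ell_\nu\ell_{\nu'}$, for leaves $\nu,\nu'$ labelled by complementary literals;
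- the squares $\ell_\nu^2$, for leaves $\nu$ labelled $0$.

A subspace $J\subseteq S$ is **saturated** if $\ell\in W$ and $\ell^2\in J$ imply $\ell W\subseteq J$. We write $\overline Q(\tau)$ for the least saturated subspace containing $Q(\tau)$.

**Proposition 2.** *The identity $\tau=0$ holds in $\mathcal K$ if and only if $\xi_0^2\in\overline Q(\tau)$. If it fails, then it fails in some $L(V)$, where $V$ has dimension $r\le m+1$ over the rational function field $\mathbb F_2(\alpha_1,\dots,\alpha_r)$.*

*Proof.* Suppose that $\xi_0^2\in\overline Q(\tau)$. Let $v$ lie in the value of $\tau$ in a linear model, and take $f$ from Lemma 4. Since $\beta$ is symmetric and bilinear, there is a linear map $S\to T$ that sends $\ell\ell'$ to $\beta(f\ell,f\ell')$. Its kernel contains $Q(\tau)$. The kernel is saturated, because $\beta(f\ell,f\ell)=0$ implies $f\ell=0$. It therefore contains $\xi_0^2$, which gives $v=0$. By Proposition 1, $\tau=0$ holds in $\mathcal K$.

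Now suppose that $\xi_0^2\notin\overline Q(\tau)$. The set
$$N=\{\ell\in W:\ell^2\in\overline Q(\tau)\}$$
is a subspace, and $\xi_0\notin N$. Choose $w_1,\dots,w_r\in W$ that form a basis modulo $N$. Since squaring is linear, $w_1^2,\dots,w_r^2$ are linearly independent modulo $\overline Q(\tau)$. So, with $\mathbb F=\mathbb F_2(\alpha_1,\dots,\alpha_r)$, there is an $\mathbb F_2$-linear map $\varphi:S\to\mathbb F$ that vanishes on $\overline Q(\tau)$ and has $\varphi(w_i^2)=\alpha_i$.

Equip $V=\mathbb F^r$ with the symmetric form $\beta$ whose matrix is $(\varphi(w_iw_j))_{ij}$. The off-diagonal terms of $\beta(v,v)$ cancel in pairs, so
$$\beta(v,v)=\alpha_1v_1^2+\dots+\alpha_rv_r^2.$$
Squares have zero derivative in characteristic 2, so the partial derivative of this expression in $\alpha_i$ is $v_i^2$. Hence $\beta$ is anisotropic.

Let $f:W\to V$ be the $\mathbb F_2$-linear map with kernel $N$ that sends $w_i$ to the $i$-th unit vector. Saturation gives $NW\subseteq\overline Q(\tau)$. Therefore $\beta(f\ell,f\ell')=\varphi(\ell\ell')$ for all $\ell,\ell'\in W$.

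Assign to each variable $x$ the $\mathbb F$-span of the vectors $f(\ell_\nu)$ over the leaves labelled $x$. If $\nu'$ is labelled $\neg x$, then $f(\ell_{\nu'})$ is orthogonal to this span, because $\varphi$ vanishes on $Q(\tau)$. If $\nu$ is labelled $0$, then $\ell_\nu\in N$. Leaves labelled $1$ impose no condition. By Lemma 4, the value of $\tau$ in $L(V)$ contains $f(\xi_0)\ne0$. ∎

In particular, the ortholattices $L(V)$ of Example 1 generate $\mathcal K$.

**Example 2.** Two consecutive uses of (OM) refute
$$\tau=x\wedge(\neg x\vee(x\wedge y))\wedge(\neg y\vee(y\wedge z))\wedge\neg z.$$
Here $Q(\tau)$ contains $\xi_0\xi_1$, $(\xi_0+\xi_1)\xi_1$, $(\xi_0+\xi_1)\xi_2$ and $(\xi_0+\xi_2)\xi_0$. The first two add up to $\xi_1^2$, so saturation adds $\xi_1\xi_2$. Adding the last two to this gives $\xi_0^2$.

## 5 Algorithm and Complexity

### 5.1 Polynomial Time

Order the monomials of $S$ so that every $\xi_i\xi_j$ with $i\ne j$ is greater than every $\xi_k^2$. A nonzero polynomial is then a square exactly when its leading monomial is a square.

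Algorithm 1 keeps a set of *rows* with distinct leading monomials. The function `reduce(g)` repeatedly adds to $g$ the row with the same leading monomial, until $g=0$ or there is no such row.

```
input:  terms s and t
output: True if s = t follows from Table 1, False otherwise

τ    ← negation normal form of (s ∨ t) ∧ ¬(s ∧ t)
todo ← Q(τ);  rows ← ∅
while todo is not empty:
    remove some g from todo
    g ← reduce(g)
    if g ≠ 0:
        add g to rows
        if g = ℓ² for a linear form ℓ:
            add ℓ·ξ₀, …, ℓ·ξₘ to todo
return reduce(ξ₀²) = 0
```

**Algorithm 1.** Equivalence in kite-free ortholattices.

**Lemma 5 (Algorithm 1 Correctness).** *The algorithm terminates after $O(n^6)$ bit operations, and its rows then span $\overline Q(\tau)$.*

*Proof.* At most $m+1$ rows are squares. So at most $|Q(\tau)|+(m+1)^2=O(n^2)$ polynomials are processed. Each one needs $O(n^2)$ row additions on vectors of $O(n^2)$ bits.

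Every processed polynomial lies in $\overline Q(\tau)$, and the final span $J$ of the rows contains all of them. It remains to show that $J$ is saturated. The leading monomial of a sum of distinct rows is the greatest of their leading monomials. So a square $\ell^2\in J$ is a sum of square rows $\ell_1^2,\dots,\ell_k^2$. Then $\ell=\sum_j\ell_j$, and $\ell\xi_i=\sum_j\ell_j\xi_i\in J$ for all $i$. ∎

Together with Proposition 2, this proves the upper bound of Theorem 1 and Corollary 1.

### 5.2 Parity Constraints and Horn Clauses

We represent a constraint by listing its satisfying assignments. For an assignment $\sigma$ to the variables of a constraint, let $x^\sigma$ be the meet of the literals that $\sigma$ makes true. For a set $\Gamma$ of constraints, put
$$\tau_\Gamma=\bigwedge_{C\in\Gamma}\ \bigvee_{\sigma\models C}x^\sigma.$$

**Proposition 3.** *Suppose that $\Gamma$ consists of linear equations over $\mathbb F_2$, or that it consists of Horn clauses. Then $\tau_\Gamma=0$ holds in $\mathcal K$ if and only if $\Gamma$ is unsatisfiable.*

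*Proof.* If $\Gamma$ is satisfiable, the identity fails in $\mathbf 2$. Otherwise, let $v$ lie in the value of $\tau_\Gamma$ in a linear model. For each variable $x$ there is a unique decomposition $v=v_x+v_{\neg x}$ along $U=x\oplus\neg x$. For each constraint $C$, write $v=\sum_{\sigma\models C}v_\sigma$ with $v_\sigma\in x^\sigma$. For a variable $x$ of $C$, uniqueness gives
$$v_x=\sum_{\sigma(x)=1}v_\sigma,\qquad v_{\neg x}=\sum_{\sigma(x)=0}v_\sigma.$$

If $C$ is the equation $x_1+\dots+x_k=b$, it follows that $v_{x_1}+\dots+v_{x_k}=bv$. In an unsatisfiable system, some equations add up to $0=1$. Hence $v=0$.

For Horn clauses, note that the vectors $v_\sigma$ of one constraint are pairwise orthogonal. By anisotropy, a sum of some of them vanishes only if each summand does. Suppose that $v$ lies in every premise of a clause. Then $v_\sigma=0$ unless $\sigma$ makes all the premises true. So $v$ lies in the conclusion, or $v=0$ if the clause has no conclusion. Forward chaining now gives $v=0$. ∎

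Unsatisfiability of Horn clauses with at most three literals is P-complete under logarithmic-space reductions [8]. This completes the proof of Theorem 1. The proposition also covers the parity systems whose clausal forms need resolution refutations of exponential size [22].

### 5.3 Adding a Lattice Law

For $d\geq2$, consider Huhn's law
$$y_0\wedge\bigvee_{i=1}^d y_i=\bigvee_{j=1}^d\Bigl(y_0\wedge\bigvee_{1\le i\le d,\ i\ne j}y_i\Bigr). \tag{$\mathrm H_d$}$$

**Lemma 6.** *If $\mathcal V\subseteq\mathcal K$ satisfies an identity in $\wedge,\vee$ that fails in $\mathcal K$, then $\mathcal V$ satisfies $(\mathrm H_d)$ for some $d$.*

*Proof.* Some lattice inequality $s\le t$ holds in $\mathcal V$ and fails in a linear model. Take a vector in the value of $s$ but not of $t$, and apply Lemma 4 to $s$. Intersecting the value of every variable with the finite-dimensional space $f(W)$ preserves the failure. So $s\le t$ fails in $\mathrm{Sub}(\mathbb F_2^d)$ for some $d\ge2$.

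Let $F$ be the free algebra of $\mathcal K$ on $y_0,\dots,y_d$, and let $F/\theta$ be the corresponding free algebra of $\mathcal V$. By Proposition 1, $F$ embeds in a product of linear models. Taking products of subspaces, we may regard $F$ as a sublattice of some $\mathrm{Sub}(U)$. Put
$$C=\Bigl\{(v_0,\dots,v_d)\in\prod_i y_i:\sum_i v_i=0\Bigr\}.$$
Let $\pi_i:C\to U$ be the projections. Define $D=\sum_j\ker\pi_j$, $a_i=\pi_i(C)$, $b_i=\pi_i(D)$ and $b=\sum_i b_i$. Then
$$a_i=y_i\wedge\bigvee_{k\ne i}y_k,\qquad b_i=\bigvee_{j\ne i}\Bigl(y_i\wedge\bigvee_{k\ne i,j}y_k\Bigr).$$
These subspaces belong to $F$, and $(\mathrm H_d)$ is the identity $a_0=b_0$.

Define a linear map $\Phi:(C/D)^{d+1}\to U/b$ by $(c_0,\dots,c_d)\mapsto\sum_i\pi_i(c_i)$. We claim that its kernel is the diagonal. The diagonal lies in the kernel by the definition of $C$. Conversely, suppose that $\sum_i\pi_i(c_i)=\sum_i\pi_i(g_i)$ with $g_i\in D$. The tuple $c=(\pi_i(c_i+g_i))_i$ belongs to $C$, and $c+c_i+g_i\in\ker\pi_i$. So every $c_i$ equals $c$ modulo $D$, which proves the claim. Applying it to tuples $(c_0,0,\dots,0)$ gives $a_0\cap b=b_0$.

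Let $E=\mathbb F_2^{d+1}/\langle(1,\dots,1)\rangle\cong\mathbb F_2^d$, and let $e_0,\dots,e_d$ be the images of the unit vectors. The map $\Phi$ induces an injection $(C/D)\otimes E\to U/b$. For a subspace $G\subseteq E$, let $h(G)$ be the preimage in $U$ of the image of $(C/D)\otimes G$. Then $h$ is a lattice homomorphism with $h(0)=b$ and $h(\langle e_i\rangle)=a_i+b$.

The lines $\langle e_i\rangle$ generate $\mathrm{Sub}(E)$. Indeed, every nonzero vector is $\sum_{i\in I}e_i$ for a proper nonempty set $I$, and this vector spans
$$\langle e_i:i\in I\rangle\cap\langle e_i:i\notin I\rangle.$$
So $h$ takes its values in $F$.

The induced map $\mathrm{Sub}(E)\to F/\theta$ is not injective, because $s\le t$ holds in $F/\theta$. Since $\mathrm{Sub}(E)$ is simple, this map is constant. Thus $a_0\vee b\equiv b$ modulo $\theta$. Taking the meet with $a_0$ gives $a_0\equiv b_0$. ∎

*Proof of Theorem 2(a).* Take $d$ from Lemma 6. A binary constraint over an alphabet $\Sigma$ is a triple $(u,v,C)$, where $u\ne v$ are variables and $C\subseteq\Sigma^2$. By the PCP and parallel repetition theorems [1, 21], there is a finite $\Sigma$ for which it is NP-hard to distinguish two kinds of systems of such constraints:

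- satisfiable systems;
- systems in which every assignment satisfies at most a fraction $1/d^2$ of the constraints.

Given a system, introduce lattice variables $y_{u,a}$ for $a\in\Sigma$, and write $y_{u,A}=\bigvee_{a\in A}y_{u,a}$. Put
$$s=\bigwedge_u y_{u,\Sigma},\qquad t=\bigvee_{(u,v,C)}\ \bigvee_{(A\times B)\cap C=\emptyset}(y_{u,A}\wedge y_{v,B}),$$
where $A,B$ range over nonempty subsets of $\Sigma$. Since $\Sigma$ is fixed, these terms have polynomial size. A satisfying assignment gives $s=1$ and $t=0$ in $\mathbf 2\in\mathcal V$.

Now consider a system of the second kind. If $|A|\ge d$, partition $A$ into $d$ nonempty blocks. For any $c$, the law $(\mathrm H_d)$ then expresses $c\wedge y_{u,A}$ as a join of terms $c\wedge y_{u,A'}$ with $\emptyset\ne A'\subsetneq A$. By repeating this step, we see that $s$ is equal in $\mathcal V$ to a join of terms $\bigwedge_u y_{u,A_u}$ with $1\le|A_u|<d$.

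For each such family of sets, some constraint has $(A_u\times A_v)\cap C=\emptyset$. Otherwise, independent uniform choices from the sets $A_u$ would satisfy each constraint with probability greater than $1/d^2$. So each term of the join lies below $t$, and $s\le t$ holds in $\mathcal V$. ∎

### 5.4 Shared Subterms and Subquadratic Time

*Proof of Theorem 2(b).* Write $a\to b$ for $\neg a\vee(a\wedge b)$, so that (OM) reads $a\wedge(a\to b)=a\wedge b$. Given a CNF formula $\psi$ in $x_1,\dots,x_N$, define
$$t_0=\psi\wedge\bigwedge_{l,l'}\bigl(l\to(l'\to l)\bigr),\qquad t_k=(t_{k-1}\wedge x_k)\vee(t_{k-1}\wedge\neg x_k),$$
where $l,l'$ range over all literals. The term $t_N$ has a graph of polynomial size, and it is equivalent to $\psi$ in $\mathbf 2$. It suffices to show that if $\psi$ is unsatisfiable, then $t_N=0$ in every orthomodular lattice.

We prove by induction on $k$ that $t_k\wedge l_{k+1}\wedge\dots\wedge l_N=0$ for all choices $l_i\in\{x_i,\neg x_i\}$. For $k=0$, the meet of the literals lies below the negation of some clause of $\psi$.

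For $k>0$, call the element $a$. Fix $l\in\{x_k,\neg x_k\}$ and put $a'=l\wedge(\neg l\vee a)$. By (OM), $a\le l\to c$ implies $a'\le c$. We have $a\le t_k\le l\to t_{k-1}$. For $i>k$, (OM) also gives $a\le l_i\wedge t_0\le l\to l_i$. Hence
$$a'\le t_{k-1}\wedge l\wedge l_{k+1}\wedge\dots\wedge l_N=0.$$
Orthomodularity now gives $\neg l\vee a=\neg l\vee a'=\neg l$. This holds for both choices of $l$, so $a=0$. ∎

*Proof of Theorem 2(c).* We use a routine reduction from Orthogonal Vectors. Under the hypothesis, for each $\delta>0$ there is a $c$ such that the following problem has no $O(N^{2-\delta})$ algorithm [24]: given two families $\mathcal A,\mathcal B$ of $N$ subsets of a universe of size $c\log N$, decide whether some $A\in\mathcal A$ and $B\in\mathcal B$ are disjoint. The inequality
$$\bigvee_{A\in\mathcal A}\bigwedge_{i\in A}x_i\ \le\ \bigwedge_{B\in\mathcal B}\bigvee_{i\in B}x_i$$
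has size $O(N\log N)$. It holds in every bounded lattice if there is no disjoint pair, and it fails in $\mathbf 2$ otherwise. ∎

## 6 Conclusion

Ortholattices are not the strongest tractable approximation of Boolean algebra. The finitely axiomatized theory of Table 1 contains the undecidable theories of modular lattices and of orthomodular lattices, and Gaussian elimination decides it in polynomial time. Unless P = NP, no negation-free law can be consistently added without losing tractability, and polynomial time cannot be extended to terms with shared subterms.

Two questions remain open. We do not know whether a further law involving negation can be added while staying in P. There is also a gap between the conditional quadratic lower bound and the $O(n^6)$ upper bound, which would have to be narrowed before the procedure could be used on large formulas.
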